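\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\XT}{X_{\tt Taylor}}

\begin{document}

\begin{frontmatter}

\title{A height function for pruned resolutions of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\`Alvarez Montaner, Fern\'andez-Ramos and Gimenez showed that the faces of the Taylor complex of a
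monomial ideal that survive their pruning algorithm are the cells of a CW-complex supporting a free
resolution. We give a short and direct proof of this theorem. We assign an explicit weight to every
face, and define the height of a pruned pair as the average of its two weights. A single inequality
shows that the height drops along every edge that has not been pruned. The CW-complex is then built by
going through the faces in order of height. No analysis of gradient paths is needed, and no theorem of
discrete Morse theory is assumed.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $I=\langle m_1,\dots,m_r\rangle$ be a monomial ideal in a polynomial ring $R=\kk[x_1,\dots,x_n]$
over a field. The Taylor resolution \cite{Tay} of $R/I$ has one generator for each subset of
$\{1,\dots,r\}$, and usually most of them are superfluous. Smaller resolutions, such as that of
Lyubeznik \cite{Lyu}, can often be described by a labelled cell complex, following Bayer, Peeva and
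Sturmfels \cite{BPS} and Bayer and Sturmfels \cite{BS}. Building on the discrete Morse theory of Forman
\cite{For} and Chari \cite{Cha}, Batzies and Welker \cite{BW} proved that every homogeneous acyclic
matching on the Taylor complex yields such a cellular resolution.

\vskip 2mm

\`Alvarez Montaner, Fern\'andez-Ramos and Gimenez \cite{AFG} proposed a greedy choice of matching: for
$j=1,\dots,r$, discard all the remaining pairs of faces $\sigma$, $\sigma\cup\{j\}$ that have the same
multidegree. Their main result \cite[Theorem 3.4]{AFG} is that this \emph{pruning} produces a cellular
free resolution of $R/I$; see \cite{AAM} for later developments. They check that each step gives an
acyclic matching and then appeal to \cite{BW}. What has to be acyclic, however, is the union of all the
steps, and this calls for a further argument (see Example \ref{hexagon}).

\vskip 2mm

Such arguments are well known in topological combinatorics, where one speaks of sequences of element
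matchings. We refer to Jonsson \cite[Lemma 4.1]{Jon}, Conant and Thistlethwaite
\cite[Proposition 4]{CT}, Nilakantan and Shukla \cite[Proposition 3.1]{NS}, and Paix\~ao, Lagoas,
Lewiner and Novello \cite{PLLN}. The shortest complete proof of the theorem that we can assemble from
the literature has five stages:
\begin{enumerate}
\item[(a)] a directed cycle stays in one multidegree \cite[Lemma 4.2]{Jon};
\item[(b)] it alternates between matched and unmatched edges;
\item[(c)] the earliest step that contributes an edge to it leads to a contradiction, as in \cite{CT};
\item[(d)] since there are no cycles, the faces can be ordered compatibly with inclusion and with
matched faces consecutive \cite[Theorem 11.2]{Koz};
\item[(e)] following this order, one attaches the unmatched faces and collapses the matched pairs.
\end{enumerate}
The last two stages are usually covered by quoting \cite{BW}.

\vskip 2mm

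In this note we replace stages (a)--(d) by one inequality. The point is that the order in (d) is given
by a formula. Let $m_\sigma$ be the least common multiple of the $m_i$ with $i\in\sigma$, and let
$\sigma^*$ be the face discarded together with $\sigma$, or $\sigma$ itself if it survives. Then it
suffices to sort the faces by the height
$$
h(\sigma)=\frac{w(\sigma)+w(\sigma^*)}{2},\qquad\text{where}\qquad
w(\sigma)=\deg m_\sigma+\sum_{i\in\sigma}(1-2^{-i}).
$$
The verification looks at one edge at a time, and involves neither induction nor a minimal
counterexample. Acyclicity comes out as a by-product and is never used.

\vskip 2mm

This formula is our only contribution and, as far as we know, it is new. The closest precedent we know
is \cite{PLLN}, where it is shown that the critical end of a gradient path of a greedy matching is
lexicographically smaller than the earlier faces of its dimension on the path. A decrease at every step
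is obtained there under additional hypotheses. Stage (e) is the classical argument of \cite{For} (see
also \cite[Theorem 11.13]{Koz}), whose graded form is due to \cite{BW}. We write it out in full, so
that our proof rests only on cellular homology and a textbook lemma on attaching a cell.

\vskip 2mm

Section \ref{prelim} fixes the terminology. In Section \ref{main} we prove the inequality
(Proposition \ref{height}) and the theorem (Theorem \ref{pruned}), and we point out some variants
covered by the same proof. Section \ref{examples} contains examples.

\section{Cellular resolutions and matchings}\label{prelim}

We write $\bx^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ for $\alpha\in\bZ^n_{\geq0}$, and we compare
such vectors coordinatewise. The generators $m_1,\dots,m_r$ of $I$ are listed in an arbitrary order and
need not be minimal.

\subsection{Graded CW-complexes}

A \emph{$\bZ^n$-graded CW-complex} $(Y,gr)$ is a finite CW-complex $Y$ with a degree
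$gr(c)\in\bZ^n_{\geq 0}$ for each cell $c$, such that the cells of degree at most $\alpha$ form a
subcomplex $Y_{\leq\alpha}$ for every $\alpha$. It defines a complex $\bF_\bullet^{(Y,gr)}$ of free
$\bZ^n$-graded $R$-modules. Here $F_0=R$ and, for $i\geq1$, the module $F_i$ has a basis element $e_c$
of degree $gr(c)$ for each $(i-1)$-cell $c$. The differential sends $e_c$ to $\bx^{gr(c)}$ if $c$ is a
vertex, and otherwise
$$
d(e_c)=\sum_{c'}[c:c']\,\bx^{gr(c)-gr(c')}\,e_{c'},
$$
where the $[c:c']$ are the incidence numbers of $Y$. We say that $(Y,gr)$ \emph{supports a cellular
free resolution} of $R/I$ if this complex resolves $R/I$. We will use the following form of the
criterion of \cite{BS}.

\begin{lemma}\label{criterion}
Suppose that $Y_{\leq\alpha}$ is contractible when $\bx^\alpha\in I$ and empty otherwise. Then $(Y,gr)$
supports a cellular free resolution of $R/I$.
\end{lemma}

\begin{proof}
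The degree $\alpha$ part of $\bF_\bullet^{(Y,gr)}$ is the augmented cellular chain complex of
$Y_{\leq\alpha}$ over $\kk$, shifted by one. So it is exact if $\bx^\alpha\in I$, and it consists of
$\kk\,\bx^\alpha\subseteq F_0$ alone otherwise.
\end{proof}

A \emph{graded equivalence} $X\to Y$ between graded CW-complexes is a cellular map that restricts to a
homotopy equivalence $X_{\leq\alpha}\to Y_{\leq\alpha}$ for every $\alpha$. To construct one we need a
standard fact.

\begin{lemma}[{\cite[Lemma 3.7]{Mil}}]\label{attach}
Let $p\colon X\to Y$ be a homotopy equivalence, $D$ a closed ball, and $\varphi\colon\partial D\to X$
a continuous map. Then $p$ and the identity of $D$ induce a homotopy equivalence
$X\cup_\varphi D\to Y\cup_{p\varphi}D$.
\end{lemma}

\subsection{Matchings on the Taylor complex}

The \emph{Taylor complex} $\XT$ is the simplex whose faces are the nonempty subsets
$\sigma\subseteq\{1,\dots,r\}$. It is graded by
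$\bx^{gr(\sigma)}=m_\sigma=\mathrm{lcm}(m_i\mid i\in\sigma)$. In examples we write $134$ for
$\{1,3,4\}$. The faces are the nodes of a directed graph, with an \emph{edge}
$\sigma\cup\{i\}\to\sigma$ \emph{in direction $i$} for each face $\sigma$ and each $i\notin\sigma$. An
edge is \emph{homogeneous} if its two ends have the same degree.

\vskip 2mm

A \emph{homogeneous matching} is a set $\cA$ of pairwise disjoint homogeneous edges, and the faces that
it leaves unmatched are \emph{critical}. It is \emph{acyclic} if reversing its edges creates no
directed cycle. In that case, the theory of \cite{BW} collapses the matched pairs to produce a graded
CW-complex $(X_\cA,gr)$ whose cells correspond to the critical faces. We do not assume this result: we
will construct the complex in the course of the proof.

\section{Pruning and the height function}\label{main}

\subsection{The height of a face}

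In the notation above, \cite[Algorithm 3.1]{AFG} reads as follows.

\begin{algorithm}[Pruning]\label{alg}
{\rm Start with all the faces of $\XT$. For $j=1,\dots,r$ in turn:
\begin{itemize}
\item[\textbf{(j)}] \emph{Prune} every homogeneous edge in direction $j$ whose two ends are still
present, and remove these two ends.
\end{itemize}
The output is the set $\cA_P$ of pruned edges.}
\end{algorithm}

Edges in the same direction are disjoint, and a removed face is never used again, so $\cA_P$ is a
homogeneous matching. We need just one more property, which restates the rule at step $(i)$:
\begin{itemize}
\item[(G)] \emph{If a homogeneous edge in direction $i$ is not pruned, then one of its ends was removed
at a step $j<i$.}
\end{itemize}

\begin{example}\label{hexagon}
Without (G), it is not enough to proceed one direction at a time. For
$I=\langle x^3y,x^2y^2,xy^3,x^4,y^4\rangle$, the edges $1345\to345$, $1245\to145$ and $2345\to245$ are
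homogeneous and disjoint, and have directions $1$, $2$ and $3$. Each one alone is an acyclic matching,
but reversing all three gives the cycle
$$
145\Rightarrow1245\to245\Rightarrow2345\to345\Rightarrow1345\to145 .
$$
\end{example}

If $\sigma$ is an end of a pruned edge, let $\sigma^*$ be the other end. If $\sigma$ is critical, let
$\sigma^*=\sigma$. The \emph{weight} and the \emph{height} of $\sigma$ are
$$
w(\sigma)=\deg m_\sigma+\sum_{i\in\sigma}(1-2^{-i}),\qquad
h(\sigma)=\frac{w(\sigma)+w(\sigma^*)}{2},
$$
where $\deg$ denotes total degree. The two ends of a pruned edge have the same height. The ends of any
other edge are too far apart for the averaging to bring them together.

\begin{proposition}\label{height}
If the edge $\tau\to\sigma$ is not pruned, then $h(\tau)>h(\sigma)$.
\end{proposition}

\begin{proof}
The function $\delta=|h-w|$ equals $\frac12-2^{-j-1}$ on the faces removed at step $j$, and $0$ on the
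critical faces. In particular $\delta<\frac12$. It suffices to show that
$\delta(\sigma)+\delta(\tau)<w(\tau)-w(\sigma)$. If the edge is not homogeneous, this holds because
$w(\tau)-w(\sigma)>1$. If it is homogeneous in direction $i$, then by (G) one of its ends has
$\delta\leq\frac12-2^{-i}$, so
\[
\delta(\sigma)+\delta(\tau)<1-2^{-i}=w(\tau)-w(\sigma). \qedhere
\]
\end{proof}

\subsection{The pruned resolution}

We can now prove \cite[Theorem 3.4]{AFG}, including the assertions implicit in the notation
$X_{\cA_P}$.

\begin{theorem}\label{pruned}
Let $I\subseteq R$ be a monomial ideal and $\cA_P$ the output of Algorithm \ref{alg}. Then $\cA_P$ is a
homogeneous acyclic matching. Collapsing its pairs gives a graded equivalence
$p\colon\XT\to X_{\cA_P}$, where $(X_{\cA_P},gr)$ is a $\bZ^n$-graded CW-complex with one cell for each
critical face, of the same dimension and degree. This complex supports a cellular free resolution of
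$R/I$.
\end{theorem}

\begin{proof}
By Proposition \ref{height}, a directed cycle could only use reversed edges. These raise the dimension,
so $\cA_P$ is acyclic.

\vskip 2mm

List the distinct sets $\{\sigma,\sigma^*\}$ as $B_1,\dots,B_N$ by increasing height, breaking ties
arbitrarily. By Proposition \ref{height}, every facet of a member of $B_k$ lies in $B_k$ or in an
earlier set. Hence $X_k=B_1\cup\dots\cup B_k$ is a subcomplex of $\XT$. Starting from
$X_0=Y_0=\emptyset$, we define graded CW-complexes $Y_k$ and graded equivalences
$p_k\colon X_k\to Y_k$.

\vskip 2mm

$\bullet$ \emph{$B_k=\{\sigma\}$ consists of a critical face.} The map $p_{k-1}$ sends $\partial\sigma$
into the $(\dim\sigma-1)$-skeleton of $(Y_{k-1})_{\leq gr(\sigma)}$. Attaching $\sigma$ to $Y_{k-1}$
along this map, with degree $gr(\sigma)$, therefore gives a graded CW-complex $Y_k$. Extend $p_{k-1}$ to
$p_k$ by the characteristic map of the new cell. If $gr(\sigma)\leq\alpha$, then
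$(X_k)_{\leq\alpha}\to(Y_k)_{\leq\alpha}$ is a homotopy equivalence by Lemma \ref{attach}. For the
other $\alpha$ nothing has changed.

\vskip 2mm

$\bullet$ \emph{$B_k=\{\sigma,\tau\}$ for a pruned edge $\tau\to\sigma$.} The closed simplex $\tau$
meets $X_{k-1}$ in the union $\Lambda$ of its facets other than $\sigma$, and it deformation retracts
onto $\Lambda$. Let $\rho\colon X_k\to X_{k-1}$ be the resulting retraction. It is cellular because
$\dim\Lambda=\dim\sigma$. Since $gr(\sigma)=gr(\tau)$, each $(X_k)_{\leq\alpha}$ either contains the
whole simplex $\tau$ or equals $(X_{k-1})_{\leq\alpha}$. So $\rho$ is a graded equivalence, and we set
$Y_k=Y_{k-1}$ and $p_k=p_{k-1}\circ\rho$.

\vskip 2mm

Put $X_{\cA_P}=Y_N$ and $p=p_N$. Then $(X_{\cA_P})_{\leq\alpha}$ is homotopy equivalent to
$(\XT)_{\leq\alpha}$, which is the full simplex on $\{i\mid m_i\text{ divides }\bx^\alpha\}$. This is
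contractible if $\bx^\alpha\in I$ and empty otherwise, so Lemma \ref{criterion} finishes the proof.
\end{proof}

\begin{remark}\label{differentials}
The resolution just constructed also has the same differentials as the one in \cite{AFG}. Indeed, $p$
induces a graded chain map $\pi$ from the Taylor resolution $\bT=\bF_\bullet^{(\XT,gr)}$ to
$\bF_\bullet^{(X_{\cA_P},gr)}$. If $\sigma$ is critical, then $\pi(e_\sigma)$ is the basis element
$\bar e_\sigma$ of the corresponding cell, so $d(\bar e_\sigma)=\pi(de_\sigma)$. If $\tau\to\sigma$ is
pruned, then $p$ maps $\tau$ into a skeleton of smaller dimension. Thus $\pi(e_\tau)=0$, and
$\pi(de_\tau)=0$ gives
$$
\pi(e_\sigma)=-[\tau:\sigma]\sum_{\sigma'}[\tau:\sigma']\,\bx^{gr(\sigma)-gr(\sigma')}\,\pi(e_{\sigma'}),
$$
where $\sigma'$ runs over the facets of $\tau$ other than $\sigma$. All of these have smaller height
than $\sigma$, so the recursion determines $\pi$, independently of the choices made above. Expanding it
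gives the sum over gradient paths of \cite[Lemma 7.7]{BW}. The recursion also shows that $\ker\pi$ is
generated by the elements $e_\tau$ and $de_\tau$ with $\tau\to\sigma$ pruned. This is the description of
a Morse resolution as a quotient of $\bT$ used in \cite[Construction 2.13]{BCM}.
\end{remark}

\subsection{Variants covered by the same proof}

The first two variants below are suggested in \cite[Section 3.4]{AFG}; see also \cite{AAM}.

\vskip 2mm

$\cdot$ \emph{Pruning fewer edges.} Let $\cA'\subseteq\cA_P$. For each edge $\tau\to\sigma$ of
$\cA_P\setminus\cA'$, replace $\{\sigma,\tau\}$ in the list $B_1,\dots,B_N$ by $\{\sigma\}$ followed by
$\{\tau\}$. The initial unions are still subcomplexes, so the construction gives a cellular resolution
indexed by the $\cA'$-critical faces.

\vskip 2mm

$\cdot$ \emph{Starting from a smaller complex.} Proposition \ref{height} and the construction of $p$
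apply unchanged when the algorithm is run on a subcomplex $\Delta\subseteq\XT$. If $\Delta$ supports a
resolution of $R/I$, then so does the pruned complex, since $p$ preserves the homology of every
$\Delta_{\leq\alpha}$.

\vskip 2mm

$\cdot$ \emph{One order for each degree.} The directions may be taken in a different order in each
multidegree. In $w(\sigma)$, replace $2^{-i}$ by $2^{-s}$, where $s$ is the position of $i$ in the order
chosen for $gr(\sigma)$. A non-homogeneous edge $\tau\to\sigma$ still satisfies
$w(\tau)-w(\sigma)\geq2-\sum_{s=1}^r2^{-s}>1$, and the rest of the proof is the same.

\section{Examples}\label{examples}

We first follow the construction on an ideal from \cite[Example 4.1]{AFG}.

\begin{example}
Let $I=\langle x_1x_2,x_2x_3,x_3x_4,x_4x_5\rangle$. The algorithm prunes $123\to13$ and $1234\to134$ at
step $(2)$, and $234\to24$ at step $(3)$. The list $B_1,\dots,B_{12}$ begins with the four vertices,
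for which $16h=40,44,46,47$, and it continues as follows:
$$
\begin{array}{c|cccccccc}
B_k&12&23&34&14&\{13,123\}&\{24,234\}&124&\{134,1234\}\\ \hline
16h&68&74&77&87&92&98&115&123
\end{array}
$$
The first eight cells form the boundary of a square. The next two stages push the diagonal $13$ onto
$12\cup23$ and the diagonal $24$ onto $23\cup34$. The triangle $124$ is therefore attached along the
whole boundary of the square, and the last pair adds no cell. So $X_{\cA_P}$ is a square.
Remark \ref{differentials} gives $\pi(e_{24})=x_5\bar e_{23}+x_2\bar e_{34}$ and
$$
d(\bar e_{124})=x_4x_5\,\bar e_{12}+x_1x_5\,\bar e_{23}+x_1x_2\,\bar e_{34}-x_3\,\bar e_{14}.
$$
\end{example}

The next example shows that the average in the definition of $h$ cannot be replaced by the larger or by
the smaller of the two weights.

\begin{example}
In each of the two cases below, the faces involved have the same degree. We omit the common term
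$\deg m_\sigma$ and multiply weights and heights by $32$.

\vskip 2mm

$\bullet$ For $I=\langle x_1x_2,x_2x_3,x_3x_4,x_4x_5,x_5x_1\rangle$, the pruned pair $\{135,1345\}$ has
to precede the pruned pair $\{235,1235\}$, because $135\subset1235$. Their weights are $75,105$ and
$83,99$. The larger weights are in the wrong order, whereas the heights are $90<91$.

\vskip 2mm

$\bullet$ For $I=\langle y^2z^2,xz^2,x^2y^2,x^2z\rangle$, the pruned pair $\{14,124\}$ has to precede
the pruned pair $\{13,134\}$, because $14\subset134$. Their weights are $46,70$ and $44,74$. Now the
smaller weights are in the wrong order, whereas the heights are $58<59$.
\end{example}

\end{document}
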